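\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newcommand{\prob}[3]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1\\
\begin{tabular}{rp{0.72\textwidth}}
\textit{Instance:} & #2\\ \textit{Question:} & #3
\end{tabular}}}\end{center}}

\begin{document}

\title{Hardness of Low-Distortion Matching in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the minimum distortion problem, we are given two sets of $n$ points, and we look for a bijection between them that preserves all distances, up to scaling, within the smallest possible factor. Kenyon, Rabani and Sinclair solved the problem in polynomial time for sets on a line whose optimal distortion is below a certain constant, and asked about sets in the plane. Edmonds, Sidiropoulos and Zouzias proved that in the plane it is NP-hard to distinguish between two particular constant values of the distortion. This did not exclude an approximation algorithm for instances of bounded distortion, nor an exact algorithm for distortion close to~$1$.

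We show that neither exists, unless $\mathrm{P}=\mathrm{NP}$. For some constant $c>0$, it is NP-hard to distinguish pairs of planar sets of distortion at most $16$ from pairs of distortion more than $2^{n^c}$. Moreover, for every rational $\alpha>1$, it is NP-complete to decide whether two planar sets have distortion at most~$\alpha$.

The first result is tight up to the value of $c$, unless the polynomial hierarchy collapses. The second is tight since the problem is polynomial for $\alpha=1$.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be two sets of $n\ge 2$ points in a Euclidean space, and let $f\colon X\to Y$ be a bijection. The \emph{stretch} of a pair of distinct points $x,x'\in X$ is the ratio $|f(x)-f(x')|/|x-x'|$, where $|\cdot|$ is the Euclidean norm. The largest stretch is denoted by $\Lip(f)$. The \emph{distortion} of $f$ is
\[
\dist(f)=\Lip(f)\cdot\Lip(f^{-1}),
\]
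that is, the ratio of the largest stretch to the smallest one. We write $\dist(X,Y)$ for the least distortion of a bijection from $X$ to~$Y$. This number does not change when one of the sets is translated or scaled. As usual, $[n]$ stands for $\{1,2,\dots,n\}$.

The problem of computing $\dist(X,Y)$ was introduced by Kenyon, Rabani and Sinclair~\cite{KRS} as a model of shape and image matching. They focused on finding an optimal or nearly optimal bijection when the distortion is small, since these are the instances in which the two shapes resemble each other. We consider the following exact and approximate versions of this task in the plane. In both, $\alpha\ge1$ is a constant, while $\beta\ge\alpha$ may depend on~$n$.

\prob{$\alpha$-Distortion}{Two sets $X,Y\subseteq\Q^2$ of size $n$.}{Is $\dist(X,Y)\le\alpha$?}

\prob{$(\alpha,\beta)$-Gap Distortion}{Two sets $X,Y\subseteq\Q^2$ of size $n$, such that either $\dist(X,Y)\le\alpha$ or $\dist(X,Y)>\beta$.}{Is $\dist(X,Y)\le\alpha$?}

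Coordinates are written in binary, and NP-hardness always refers to deterministic polynomial-time many-one reductions. Note that $1$-Distortion is polynomial: a bijection of distortion $1$ is the restriction of a similarity, and a similarity of the plane is determined, up to a reflection, by the images of two points.

For sets on a line, Kenyon, Rabani and Sinclair~\cite{KRS} gave a polynomial algorithm that finds an optimal bijection whenever its distortion is less than $3+2\sqrt2$. It exploits the fact that such a bijection, viewed as a permutation, avoids certain patterns. Chandran et al.~\cite{CMOPSS} extended this approach to a larger constant. Nayyeri and Raichel~\cite{NR} obtained a quasipolynomial algorithm for every constant distortion, for sets on a line in which the ratio of any two distances is polynomially bounded.

Papadimitriou and Safra~\cite{PS} proved that in $\R^3$ the distortion is NP-hard to approximate within any factor less than~$3$. Khot and Saket~\cite{KS} ruled out the factor $(\log n)^{1/4-\varepsilon}$ for general metric spaces, assuming that NP has no quasipolynomial algorithms. Hall and Papadimitriou~\cite{HP} proved inapproximability within large factors even on the line. In their instances, however, the optimal distortion itself grows at least polynomially with $n$, so their result does not apply to the two problems above.

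The planar case was raised in~\cite{KRS}. The best result we know of is due to Edmonds, Sidiropoulos and Zouzias~\cite{ESZ}, who found two constants $\alpha<\beta$ for which $(\alpha,\beta)$-Gap Distortion is NP-hard.

Two related problems are better understood. The Gromov--Hausdorff distance, which measures additive rather than multiplicative errors, has a constant-factor approximation in the plane, by a recent result of Majhi~\cite{Majhi}. For embedding an abstract metric space into $\R^d$, with no prescribed image, Matou\v{s}ek and Sidiropoulos~\cite{MS} proved that it is NP-hard to distinguish constant distortion from polynomial distortion when $d\ge3$.

These results leave room for both kinds of algorithm that Kenyon, Rabani and Sinclair were looking for. Given two planar sets of bounded distortion, can we find a bijection of bounded, or at least polynomial, distortion? And can we find an optimal bijection when the distortion is sufficiently close to $1$, as we can on the line? Our main result answers the first question.

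\begin{theorem}\label{thm-gap}
There is a constant $c>0$ such that $(16,2^{n^c})$-Gap Distortion is NP-hard.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, there is no function $F$ for which a polynomial algorithm can always find a bijection of distortion at most $F(\dist(X,Y))\cdot 2^{n^{c/2}}$. Even the logarithm of $\dist(X,Y)$ is NP-hard to approximate within the factor $n^c/4$.

Every bijection between two subsets of the grid $[\Delta]^2$ has distortion at most $2\Delta^2$, so a gap of this size requires large coordinates. On grids of polynomial size we obtain every polynomial gap.

\begin{theorem}\label{thm-grid}
For every positive integer $k$, the problem $(16,n^k)$-Gap Distortion is NP-hard for sets $X,Y\subseteq[n^{25k}]^2$.
\end{theorem}

A different reduction answers the second question, and completes the classification of $\alpha$-Distortion for rational~$\alpha$.

\begin{theorem}\label{thm-exact}
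For every rational $\alpha>1$, the problem $\alpha$-Distortion is NP-complete, even for sets whose coordinates are integers bounded by a polynomial in~$n$.
\end{theorem}

All three theorems carry over to $\R^d$ for every $d\ge2$. We also show that Theorem~\ref{thm-gap} is unlikely to be improved in the growth of the gap, apart from the value of~$c$.

\begin{theorem}\label{thm-limit}
If $(16,2^{8n^2})$-Gap Distortion is NP-hard, then the polynomial hierarchy collapses.
\end{theorem}

Theorems~\ref{thm-gap} and~\ref{thm-grid} are proved in Section~\ref{sec-gap}, using the inapproximability of the shortest vector problem in the maximum norm. Section~\ref{sec-exact} contains the proof of Theorem~\ref{thm-exact}, and Section~\ref{sec-limit} the proof of Theorem~\ref{thm-limit}.

\section{Hardness of Gap Distortion}\label{sec-gap}

We will construct two sets such that a bijection between them, even a badly distorted one, has to transport points across the horizontal axis in prescribed groups. Counting these groups will give a small integer solution of a system of linear equations.

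The sets in this paper are assembled from tiny clusters, labelled by their cardinalities. The \emph{atom} of \emph{type} $j\ge1$ and \emph{spacing} $s>0$ at a point $p\in\R^2$ is the set
\[
\{p+(hs,0);\ h=0,1,\dots,j\}.
\]
If the atoms at $p$ and $p'$ both have diameter at most $\rho$, then the distance from any point of the first to any point of the second differs from $|p-p'|$ by at most~$\rho$.

\begin{lemma}\label{lem-atoms}
Let $K\ge1$, and let each of $X$ and $Y$ be a disjoint union of atoms of diameter at most~$\rho$. Suppose that in each of the two sets, points of different atoms are more than $K\rho$ apart, and that the smallest spacing of an atom is the same in $X$ as in~$Y$. Let $f\colon X\to Y$ be a bijection with $\dist(f)\le K$. Then
\begin{enumerate}
\item[$1)$] $\Lip(f)\le K$ and $\Lip(f^{-1})\le K$,
\item[$2)$] $f$ maps every atom onto an atom of the same type, and
\item[$3)$] if an atom of spacing $s$ is mapped onto an atom of spacing $s'$, then $\Lip(f)\ge s'/s$ and $\Lip(f^{-1})\ge s/s'$.
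\end{enumerate}
\end{lemma}

\begin{proof}
The minimum distance in either set equals the smallest spacing. Hence a closest pair of $X$ has stretch at least $1$, so $\Lip(f)\ge1$. Symmetrically $\Lip(f^{-1})\ge1$, and part 1) follows.

Two points of one atom are mapped to points at distance at most $K\rho$, which must again lie in one atom. The same holds for $f^{-1}$. So atoms are mapped onto atoms, and the type is preserved because it is determined by the cardinality. For part 3), note that two points at distance $s$ in the first atom are mapped to points at distance at least $s'$, and symmetrically for~$f^{-1}$.
\end{proof}

\subsection{Signed covers}

By a \emph{family} we mean a collection $S_1,\dots,S_v$ of $v\ge 1$ distinct nonempty subsets of a set $[m]$. Its \emph{size} is $N=m+v$. A \emph{signed cover} of the family is a vector $z\in\Z^v$ such that
\[
\sum_{i:\ j\in S_i} z_i=1\qquad\text{for every } j\in[m].
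\]
An \emph{exact cover} is a signed cover with entries in $\{0,1\}$. Signed covers are close to the super-assignments of Dinur, Kindler, Raz and Safra~\cite{DKRS}, and we derive their hardness from a lattice problem.

For an integer matrix $B$ with $M$ linearly independent rows, let $\lambda(B)$ be the minimum of $\|uB\|_\infty$ over the nonzero row vectors $u\in\Z^M$.

\begin{theorem}[Hair and Sahai {\cite[Theorem 1.1]{HS}}]\label{thm-svp}
Given such a matrix $B$ and a rational $r>0$, it is NP-hard to distinguish the case $\lambda(B)\le r$ from the case $\lambda(B)>M^{1/9}r$.
\end{theorem}

The reduction in~\cite{HS} starts from 3-SAT, and the rank $M$ that it produces exceeds the length of the formula~\cite[Section 4.1]{HS}. We may therefore assume that $M$ is large and that the instance $(B,r)$ has length polynomial in~$M$.

\begin{lemma}\label{lem-cover}
There is a constant $c_0\in(0,1)$ such that it is NP-hard to distinguish families that have an exact cover from families that have no signed cover $z$ with $\|z\|_\infty\le N^{c_0}$. This remains true when $N$ is required to exceed any given constant.
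\end{lemma}

\begin{proof}
Let $(B,r)$ be as in Theorem~\ref{thm-svp}. Since $\lambda(B)\ge1$, we may assume that $r\ge1$. Consider the linear equations
\begin{equation}\label{eq-lattice}
TB=E,\qquad \tr T=2y+1,
\end{equation}
whose unknowns are an integer $y$ and the entries of two integer matrices $T$ and $E$, where $T$ is $M\times M$. In every integer solution $T$ is nonzero, so some entry of $E$ has absolute value at least $\lambda(B)$.

Suppose that $\lambda(B)\le r$, and let $u$ attain the minimum. As observed in~\cite{GMSS}, some entry $u_i$ is odd, since otherwise $u/2$ would give a smaller value. Take $u$ as the $i$th row of $T$ and let the other rows be zero. This gives a solution of~\eqref{eq-lattice} in which the entries of $E$ have absolute value at most~$r$. By Cramer's rule, $y$ and the entries of $T$ have absolute value less than $2^s$, where $s$ is a fixed polynomial in the length of the instance.

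Replace every unknown of~\eqref{eq-lattice} by an expression $-2^q+\sum_{h=0}^q2^hx_h$ in new unknowns $x_h$ of its own. For $y$ and the entries of $T$ we take $q=s$, and for the entries of $E$ we choose $q$ with $r<2^q\le2r$. Call the resulting system $\Sigma_1$. If $\lambda(B)\le r$, then $\Sigma_1$ has a $0/1$ solution. If $\Sigma_1$ has an integer solution with all absolute values at most $G$, where $G\ge1$, then
\begin{equation}\label{eq-short}
\lambda(B)\le 2r+4rG\le 6rG.
\end{equation}

Say that a system $\Sigma'$ \emph{refines} a system $\Sigma$ if it contains all the unknowns of $\Sigma$, every $0/1$ solution of $\Sigma$ extends to a $0/1$ solution of $\Sigma'$, and every integer solution of $\Sigma'$ restricts to a solution of~$\Sigma$. We refine $\Sigma_1$ twice.

First, rearrange each equation so that all coefficients and constants on both sides are nonnegative. Each term is then a number written in binary, whose digits are $0$, $1$ or an unknown. Add up the terms of each side one by one, as in written addition. For position $h$ of an addition, with input digits $a_h$ and $b_h$, we introduce the equation
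\[
a_h+b_h+\kappa_h=d_h+2\kappa_{h+1},
\]
where the output digits $d_h$ and the carries $\kappa_h$ are new unknowns. The first and the last carry are the constant $0$, and we use enough positions to avoid overflow for all $0/1$ inputs. Finally, we equate the corresponding digits of the two totals. The new equations form a system $\Sigma_2$ with at most five unknowns per equation. A $0/1$ solution of $\Sigma_1$ extends to $\Sigma_2$ by carrying out the additions. Conversely, multiplying the equation for position $h$ by $2^h$ and summing over $h$ shows that each addition gives the correct total in every integer solution. Hence $\Sigma_2$ refines~$\Sigma_1$.

Second, introduce an unknown $\bar x$ for each unknown $x$ of $\Sigma_2$. For each equation $e$ of $\Sigma_2$, and each $0/1$ assignment $a$ to the unknowns of $e$ that satisfies $e$, introduce an unknown $\eta_{e,a}$. The system $\Sigma_3$ consists of the equations
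\[
x+\bar x=1,\qquad \sum_a\eta_{e,a}=1,\qquad \bar x+\sum_{a:\ a(x)=1}\eta_{e,a}=1,
\]
the first for every $x$, the second for every $e$, and the third whenever $x$ occurs in~$e$. A $0/1$ solution of $\Sigma_2$ extends to $\Sigma_3$ by setting $\eta_{e,a}=1$ exactly for the assignments that agree with it. In any solution of $\Sigma_3$ we have $x=\sum_a a(x)\eta_{e,a}$ for all $x$ occurring in $e$. These values form an affine combination of solutions of $e$, and so they satisfy~$e$. Hence $\Sigma_3$ refines~$\Sigma_2$.

Number the equations of $\Sigma_3$ by $1,\dots,m$, and assign to each unknown the nonempty set of equations that contain it. The integer solutions of $\Sigma_3$ are precisely the signed covers by these sets. Keep only one copy of each repeated set. This does not affect the existence of an exact cover, and a signed cover of the remaining sets extends by zeros to a solution of~$\Sigma_3$.

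The family is constructed in polynomial time, and $M\le N\le M^{O(1)}$. So for a small constant $c_0$ and all large $M$ we have $6N^{c_0}\le M^{1/9}$. If $\lambda(B)\le r$, there is an exact cover. If there is a signed cover with $\|z\|_\infty\le N^{c_0}$, then $\lambda(B)\le M^{1/9}r$ by~\eqref{eq-short}.
\end{proof}

\subsection{The reduction}

Let $S_1,\dots,S_v\subseteq[m]$ be a family and let $G$ be a positive integer. Put
\[
K=2^G,\qquad \omega=\frac1{4mK},\qquad H=2G+4m-1.
\]
We first choose the points, called \emph{sites}, at which atoms will be placed. The \emph{height} of a site is its second coordinate.

Informally, each set $S_i$ is represented by $|S_i|$ nearly vertical lanes, one for each of its elements. They are well separated far from the horizontal axis, but very close together near it. Each element $j$ has a horizontal row far below the axis and another far above it, and these two rows pass by all the lanes of~$j$.

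The separation of the lanes at an integer height $t$ is
\[
w(t)=\begin{cases}
\omega & \text{if } |t|\le G,\\
2^{|t|-G}\omega & \text{if } G\le|t|\le2G,\\
(|t|-2G+1)/(4m) & \text{if } 2G\le|t|\le H,\\
1 & \text{if } |t|\ge H.
\end{cases}
\]
The cases agree where they overlap, and for every $t$ we have
\begin{equation}\label{eq-w}
\omega\le w(t)\le1,\qquad \frac12\le\frac{w(t+1)}{w(t)}\le2,\qquad |w(t+1)-w(t)|\le\frac1{4m}.
\end{equation}
For each $j\in[m]$, there are two kinds of sites of \emph{type}~$j$.
\begin{itemize}
\item The \emph{lane sites} are the points $p(i,j,t)=(im+jw(t),\,t)$, for all $i$ with $j\in S_i$ and all integers $t$ with $|t|\le H+m$.
\item The \emph{row sites} are the points $q^\pm(j,s)=\bigl(s+\frac12,\,\pm(H+j+\frac12)\bigr)$, for $s=0,1,\dots,(v+1)m$.
\end{itemize}
We call $q^-(j,0)$ the \emph{source} and $q^+(j,0)$ the \emph{sink} of~$j$. The \emph{bundle} $(i,t)$ is the set $\{p(i,j,t);\ j\in S_i\}$. A pair of sites is \emph{close} if it is contained in a bundle $(i,t)$ with $|t|<H$.

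\begin{observation}\label{obs-sep}
Any two sites are at distance at least~$\omega$. If they do not form a close pair, they are at distance at least $1/\sqrt2$.
\end{observation}

\begin{proof}
Two row sites, or two lane sites of different heights, are at distance at least~$1$. Two lane sites of height $t$ in different bundles are at distance at least $m-(m-1)w(t)\ge1$. Two sites of the bundle $(i,t)$ are at distance at least $w(t)$, which equals $1$ if $|t|\ge H$. Finally, a row site has both coordinates in $\Z+\frac12$ and height more than $H+1$ in absolute value, whereas a lane site either belongs to $\Z^2$ or has height less than $H$ in absolute value.
\end{proof}

The \emph{level} of a site of height $t$ is the integer $\max\{-G,\min\{t,G+1\}\}$. At a site of type $j$ and level $\ell$ we place the atom of type $j$ and spacing $2^\ell\delta$, where $\delta=\omega/(400mK^2)$. The set $X$ is the union of the atoms at all sites except the sinks. The set $Y$ is the union of the atoms at all sites except the sources.

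Every atom has diameter at most
\[
\rho=2mK\delta=\frac{\omega}{200K}.
\]
Points of different atoms are at distance at least $\omega-\rho>K\rho$, and both sets contain atoms of level $-G$. So $X$, $Y$ and $K$ satisfy the hypotheses of Lemma~\ref{lem-atoms}.

The two sets have the same cardinality $n$, and
\begin{equation}\label{eq-size}
N\le n\le O\bigl(m^2v(m+G)\bigr).
\end{equation}
All coordinates are integer multiples of $\delta/K=1/(1600m^2K^4)$ and have absolute value $O(mv+G)$. After scaling and translating, we therefore have
\begin{equation}\label{eq-grid}
X,Y\subseteq[\Delta]^2\qquad\text{with }\Delta=O\bigl(K^4m^2(mv+G)\bigr).
\end{equation}
The construction takes time polynomial in $N$ and~$G$.

\subsection{Correctness}

\begin{proposition}\label{pro-yes}
If the family has an exact cover, then $\dist(X,Y)\le16$.
\end{proposition}

\begin{proof}
Let $z$ be an exact cover. For $j\in[m]$, let $i$ be the unique index with $z_i=1$ and $j\in S_i$, and put $s=im+j$. The \emph{route} of $j$ is the sequence of sites
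\[
q^-(j,0),\dots,q^-(j,s),\quad p(i,j,-H-j),\dots,p(i,j,H+j),\quad q^+(j,s),\dots,q^+(j,0).
\]
It leads from the source of $j$ to the right, then up a lane, and then to the left to the sink of~$j$. Different routes are disjoint, because their sites have different types. Let $g$ send each site of a route, other than the sink, to the next site of that route, and let $g$ fix all sites outside the routes. Then $g$ is a type-preserving bijection from the sites of $X$ to the sites of~$Y$.

The map $g$ changes the height of a site by at most $1$, and by~\eqref{eq-w}, it moves each site by at most $\sqrt{1+1/16}=\sqrt{17}/4$. Moreover, it keeps together every bundle $(i,t)$ with $|t|\le H$. Indeed, if $z_i=0$, this bundle meets no route and is fixed. If $z_i=1$, then $p(i,j,t)$ is mapped to $p(i,j,t+1)$ for all $j\in S_i$.

Consider a pair of sites of~$X$. If this pair or its image is close, then the pair lies in a bundle $(i,t)$ with $|t|\le H$. Its stretch under $g$ is then $1$ or $w(t+1)/w(t)$, which lies in $[1/2,2]$. Otherwise, the distances before and after applying $g$ are both at least $1/\sqrt2$, and they differ by at most $\sqrt{17}/2$. The ratio of the larger one to the smaller one is then at most $1+\sqrt{34}/2<3.92$.

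Let $f\colon X\to Y$ map the atom at each site $p$ onto the atom at $g(p)$, in left-to-right order. Since $g$ changes levels by at most $1$, the stretch of a pair inside an atom lies in $[1/2,2]$. The distance of two points from different atoms differs from the distance of their sites by at most $\rho\le\omega/200$, which is at most a $1/200$ fraction of the latter. The stretch of such a pair, as well as its reciprocal, is thus at most $3.92\cdot201/199<4$. Hence $\dist(f)\le16$.
\end{proof}

\begin{proposition}\label{pro-no}
If $\dist(X,Y)\le2^G$, then the family has a signed cover $z$ with $\|z\|_\infty\le G$.
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ have distortion at most $K=2^G$. By Lemma~\ref{lem-atoms}, both $\Lip(f)$ and $\Lip(f^{-1})$ are at most $K$, and $f$ maps every atom onto an atom of the same type whose level differs by at most~$G$.

Say that an atom of $X$ \emph{rises} if it lies below the horizontal axis and its image lies above it, and that it \emph{falls} if it lies above the axis and its image lies below it. Here height $0$ counts as below the axis. Levels are at most $0$ below the axis and at least $1$ above it. So if an atom rises or falls, both the atom and its image have levels in $\{1-G,\dots,G\}$. For these levels, the level equals the height.

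A \emph{molecule} of $S_i$ is the union of the atoms at the sites of a bundle $(i,t)$ with $1-G\le t\le G$. There are $G$ molecules of $S_i$ on each side of the axis. Each of them is contained in both $X$ and $Y$, and has diameter at most $(m-1)\omega+\rho\le m\omega=1/(4K)$. By Observation~\ref{obs-sep}, its distance from the remaining points of $X\cup Y$ is at least $1/\sqrt2-\rho>1/4$.

Suppose that an atom $A$ rises or falls. We have seen that $A$ lies in a molecule $C$ and $f(A)$ lies in a molecule~$C'$. The set $f(C)$ meets $C'$ and has diameter at most $1/4$, so $f(C)\subseteq C'$. In the same way $f^{-1}(C')\subseteq C$, and therefore $f(C)=C'$. In other words, atoms rise and fall only as parts of entire molecules.

Let $z_i$ be the number of molecules of $S_i$ that rise, minus the number of those that fall. Both numbers lie between $0$ and $G$, so $|z_i|\le G$. Fix $j\in[m]$. A molecule of $S_i$ contains one atom of type $j$ if $j\in S_i$, and none otherwise. Hence $\sum_{i:\ j\in S_i}z_i$ is the number of atoms of type $j$ that rise, minus the number of those that fall. Since $f$ is a type-preserving bijection on atoms, this equals the number of atoms of type $j$ below the axis in $X$, minus the corresponding number in~$Y$. This difference is $1$, as the only atom of type $j$ below the axis that is missing from $Y$ is the one at the source of~$j$. Thus $z$ is a signed cover.
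\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-gap} and~\ref{thm-grid}]
Take a family from Lemma~\ref{lem-cover}, with $N$ sufficiently large, and apply the construction with some $G\le N^{c_0}$. By Propositions~\ref{pro-yes} and~\ref{pro-no}, we obtain $\dist(X,Y)\le16$ in the first case of the lemma and $\dist(X,Y)>2^G$ in the second. By~\eqref{eq-size}, we have $N\le n=O(N^4)$.

The choice $G=\lfloor N^{c_0}\rfloor$ gives $G\ge n^{c_0/5}$, which proves Theorem~\ref{thm-gap}. For Theorem~\ref{thm-grid}, choose $G=\lceil5k\log_2N\rceil$. Then $2^G\ge N^{5k}\ge n^k$, and~\eqref{eq-grid} gives $\Delta=O(N^{20k+4})$, which is at most $n^{25k}$ for large~$N$.
\end{proof}

The second choice of $G$ is only logarithmic in $N$. For Theorem~\ref{thm-grid}, we could therefore replace Theorem~\ref{thm-svp} by the earlier result of Dinur~\cite{Dinur}, which has the gap $M^{\Omega(1/\log\log M)}$.

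\section{Distortion close to one}\label{sec-exact}

We now turn to Theorem~\ref{thm-exact}. Fix a rational $\alpha>1$. The constants hidden in the asymptotic notation of this section depend only on~$\alpha$.

The second point set will be a small perturbation of the image of the first under the linear map
\[
\Lambda(\xi,\eta)=(\xi,\alpha\eta).
\]
Under $\Lambda$, horizontal pairs have stretch $1$, vertical pairs have stretch $\alpha$, and all other pairs have stretch strictly in between. Consequently, small gadgets placed far apart constrain each other only if they share a row or a column. We use this to pass binary choices along chains of two-point gadgets that alternately share rows and columns. Jel\'{\i}nek and Kyn\v{c}l~\cite{JK} used chains of this kind for permutation pattern matching, where the constraints concern order rather than distance.

We first work with colored points, and remove the colors in Section~\ref{sec-colors}.

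\subsection{The gadgets}

A \emph{gadget} consists of two sets $U,W\subseteq\Z^2$ of equal size and two numbers $h_1,h_2$. Choose an integer $b\ge3$ with $\alpha(2b-3)>2b+11$, and put $a=b+4$. We need two gadgets.
\begin{itemize}
\item The \emph{switch} has $U=U_0=\{(1,1),(-1,-1)\}$, $W=W_0=\{(1,-1),(-1,1)\}$ and $h_1=h_2=0$.
\item In the \emph{selector}, $U$ is the union of the two translates $U_0\pm(a,0)$, and $W$ is the union of the two translates $W_0\pm(0,b)$. We call these translates the \emph{halves} of $U$ and~$W$. We put $h_1=a$ and $h_2=b$.
\end{itemize}
A \emph{state} of the switch is any bijection $\sigma\colon U\to W$. A \emph{state} of the selector is a bijection $\sigma\colon U\to W$ that maps halves onto halves.

\begin{lemma}\label{lem-state}
If a bijection $\sigma\colon U\to W$ is a state, then all the stretches of $\Lambda\circ\sigma$ lie in the open interval $(1,\alpha)$. Otherwise some stretch exceeds~$\alpha$.
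\end{lemma}

\begin{proof}
A translate of $U_0$ mapped onto a translate of $W_0$ has stretch $\sqrt{(1+\alpha^2)/2}\in(1,\alpha)$. In the selector, the distance between points of different halves lies in $[2a-3,2a+3]=[2b+5,2b+11]$ for $U$, and in $[\alpha(2b-3),\alpha(2b+3)]$ for $\Lambda(W)$. By the choice of $b$, this proves the first claim. If $\sigma$ is not a state, then two points at distance $2\sqrt2<3$ are mapped to points at distance at least $\alpha(2b-3)\ge3\alpha$.
\end{proof}

The \emph{displacements} of a state $\sigma$ are the vectors $\sigma(u)-u$ for $u\in U$. A gadget has four \emph{ports}: right, left, bottom and top. The \emph{loads} of these ports in the state $\sigma$ are, respectively,
\[
\max d_1-h_1,\qquad -\min d_1-h_1,\qquad \max d_2-h_2,\qquad -\min d_2-h_2,
\]
where $(d_1,d_2)$ ranges over the displacements. A port is \emph{active} if its load is~$2$. The right and left ports are \emph{horizontal}, and the other two are \emph{vertical}.

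\begin{lemma}\label{lem-ports}
Every load is $0$ or~$2$. In one state of the switch exactly the horizontal ports are active, and in the other exactly the vertical ones. In every state of the selector exactly two ports are active, and any two ports are active in some state.
\end{lemma}

\begin{proof}
The two bijections from $U_0$ to $W_0$ have displacements $\pm(2,0)$ and $\pm(0,2)$, respectively. This settles the switch.

In the selector, suppose that the half centered at $(-\varepsilon a,0)$ is mapped onto the half centered at $(0,\varepsilon'b)$, where $\varepsilon,\varepsilon'\in\{-1,1\}$. Its displacements are either $(\varepsilon a,\varepsilon'b)\pm(2,0)$ or $(\varepsilon a,\varepsilon'b)\pm(0,2)$, and we may choose between these options freely. For the other half, both signs are reversed. So each half determines the loads of one horizontal port, given by $\varepsilon$, and one vertical port, given by~$\varepsilon'$. It gives load $2$ to one of them, according to our choice, and load $0$ to the other. Thus exactly two ports are active. Any two ports belong to different halves for at least one of the two ways of matching the halves, and then they can be activated together.
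\end{proof}

\subsection{The reduction}

Let $\Phi$ be a CNF formula in which every clause has exactly three literals and every literal occurs at most twice. Satisfiability of such formulas is NP-complete~\cite{BKS}. Let $\nu$ be the total number of variables and clauses. We represent them by \emph{nodes} at the points $(1,1),(2,2),\dots,(\nu,\nu)$. A variable node carries a switch, and a clause node carries a selector.

To each occurrence of a literal in a clause, we assign a port of the clause and a port of the variable, using no port twice. The port of the variable is horizontal if the literal is positive, and vertical if it is negative. One port of each clause remains unused.

We join the two ports assigned to an occurrence by an axis-parallel polygonal path, called a \emph{wire}. By a \emph{fresh line} we mean a row or a column of $\Z^2$ that contains no variable or clause node and has not been used before. Go from the clause node in the direction of its port as far as some fresh line perpendicular to this direction. Do the same from the variable node, with another fresh line. If the two fresh lines are perpendicular, complete the wire along them through their intersection. If they are parallel, complete it along them and along a third fresh line perpendicular to both. Every bend of the wire becomes a node that carries a switch. Wires may cross, and crossings are not nodes.

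We can choose the fresh lines so that all nodes have coordinates $O(\nu)$ in absolute value. Each fresh line that we used contains exactly two nodes. A row or a column through a variable or clause node contains at most one further node on each side of it. Hence the pairs of consecutive nodes in a row or a column are exactly the pairs of ends of wire segments. We call such a pair a \emph{link}, and write it as $(p,q)$, where $q$ is to the right of $p$ or below~$p$. The two \emph{ports of the link} are the port of $p$ facing $q$ and the port of $q$ facing~$p$.

Let $U_p$, $W_p$, $h_1(p)$ and $h_2(p)$ describe the gadget at a node~$p$. Choose \emph{offsets} $o(p)\in\Z^2$ such that
\begin{equation}\label{eq-offset}
o_k(q)-o_k(p)=h_k(p)+h_k(q)+3
\end{equation}
for every link $(p,q)$, where $k=1$ if the link is horizontal and $k=2$ if it is vertical. The first coordinates can be chosen row by row, and the second coordinates column by column. Since no row or column contains more than three nodes, we can take $|o(p)|=O(1)$.

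Let $L$ be a sufficiently large constant multiple of~$\nu^2$, and an integer. Define
\[
X_0=\bigcup_p\,(Lp+U_p),\qquad Y_0=\bigcup_p\Lambda\bigl(Lp+o(p)+W_p\bigr),
\]
where $p$ ranges over the nodes. In both sets, the points that come from the node $p$ have \emph{color}~$p$.

\subsection{Correctness}

A \emph{configuration} is a choice of a state $\sigma_p$ at every node~$p$. It is \emph{valid} if no link has both of its ports active. A configuration determines a color-preserving bijection $g\colon X_0\to Y_0$ by
\[
g(x)=\Lambda(x+e(x)),\qquad\text{where } e(x)=o(p)+\sigma_p(u)-u\ \text{ for } x=Lp+u,\ u\in U_p.
\]

\begin{lemma}\label{lem-valid}
If the configuration is valid, then all the stretches of $g$ lie in $(1,\alpha)$. Otherwise some stretch lies outside $[1,\alpha]$.
\end{lemma}

\begin{proof}
Pairs of the same color are covered by Lemma~\ref{lem-state}. Let $x$ and $x'$ have distinct colors $p$ and~$q$. Then $x'-x=L(q-p)+O(1)$ and $g(x')-g(x)=L\Lambda(q-p)+O(1)$, so the stretch of the pair is
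\begin{equation}\label{eq-stretch}
\frac{|\Lambda(q-p)|}{|q-p|}+O(1/L).
\end{equation}
If $q-p=(\xi,\eta)$ with $\xi\ne0$ and $\eta\ne0$, then the square of the first term is $1+(\alpha^2-1)\eta^2/(\xi^2+\eta^2)$. This is at distance $\Omega(\nu^{-2})$ from both $1$ and~$\alpha^2$. By the choice of $L$, the stretch lies in $(1,\alpha)$.

If $q$ lies in the row of $p$, to its right, then the stretch is less than $\alpha$ by~\eqref{eq-stretch}. A vector $(D,O(1))$ with $D\ge L/2$ has length $D+O(1/L)$, and so
\[
|g(x')-g(x)|-|x'-x|=e_1(x')-e_1(x)+O(1/L).
\]
If $q$ lies in the column of $p$, below it, then the stretch is more than $1$ by~\eqref{eq-stretch}, and in the same way
\[
\alpha|x'-x|-|g(x')-g(x)|=\alpha\bigl(e_2(x')-e_2(x)\bigr)+O(1/L).
\]
Let $k=1$ in the first of these two cases and $k=2$ in the second. We conclude that the stretch lies in $(1,\alpha)$ if $e_k(x')-e_k(x)\ge1$, and outside $[1,\alpha]$ if $e_k(x')-e_k(x)\le-1$.

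Now let $(p,q)$ be a link. By~\eqref{eq-offset}, the minimum of $e_k(x')-e_k(x)$ over all $x$ of color $p$ and $x'$ of color $q$ equals $3$ minus the sum of the loads of the two ports of the link. If both ports are active, this minimum is $-1$, and we obtain a stretch outside $[1,\alpha]$. If the configuration is valid, the minimum is at least $1$ for every link. By adding up the inequalities along a row or a column, we then get $e_k(x')-e_k(x)\ge1$ for nonconsecutive nodes as well.
\end{proof}

\begin{lemma}\label{lem-sat}
A valid configuration exists if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Identify the states of the variable nodes with truth assignments, by declaring a variable true when its horizontal ports are inactive. A wire then ends in an inactive port of its variable exactly when its literal is true. Each bend has two ports on its wire, one leading towards the clause and the other towards the variable. One is horizontal and the other vertical, so exactly one of them is active, and either choice is possible.

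Suppose that an assignment satisfies~$\Phi$. In each clause, select a true literal, and activate its port and the unused port. On the wires of the selected literals, let each bend activate the port leading towards the variable. Every link of such a wire then has an inactive port at the end nearer to the variable. On the other wires, let each bend activate the port leading towards the clause. Every link of such a wire has an inactive port at the end nearer to the clause. So the configuration is valid.

Conversely, consider a valid configuration and a clause. Two ports of the clause are active, so at least one of them belongs to a wire. At the first bend of this wire, the port leading towards the clause is inactive, and hence the port leading towards the variable is active. Repeating this argument along the wire, we reach an inactive port of the variable. Thus the clause contains a true literal.
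\end{proof}

\begin{proposition}\label{pro-colored}
If $\Phi$ is satisfiable, then some color-preserving bijection from $X_0$ to $Y_0$ has all its stretches in $(1,\alpha)$. If some color-preserving bijection has all its stretches in $[1,\alpha]$, then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-state}, a color-preserving bijection with no stretch above $\alpha$ comes from a configuration. Both claims now follow from Lemmas~\ref{lem-valid} and~\ref{lem-sat}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exact}}\label{sec-colors}

The problem belongs to NP, because the square of the distortion of a given bijection is a rational number computable in polynomial time.

Multiply $X_0$ and $Y_0$ by the denominator of~$\alpha$. The coordinates become integers of absolute value at most $R=O(\nu^3)$. The square of any stretch of any bijection from $X_0$ to $Y_0$ is now a ratio of two positive integers not exceeding $8R^2$. Hence there is $\mu=\Omega(R^{-2})$ with the following property:
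\begin{equation}\label{eq-margin}
\text{every such stretch equals $1$ or $\alpha$, or differs from both by at least $\mu$.}
\end{equation}

Number the colors $1,\dots,J$, where $2\le J=O(\nu)$. Replace each point of color $j$ by the atom of type $j$ at that point. All the atoms have spacing $\delta$, except that the atoms of type $1$ replacing points of $Y_0$ have spacing~$\alpha\delta$. Let $X$ and $Y$ be the resulting sets. We take $1/\delta$ to be a sufficiently large constant integer multiple of $JR^2$. The atoms then have diameter at most $\rho=\alpha J\delta$, which is as small a constant fraction of $\mu$ as we wish. After one more scaling, the coordinates are polynomially bounded integers.

Suppose that $\Phi$ is satisfiable, and let $g$ be the bijection from Proposition~\ref{pro-colored}. By~\eqref{eq-margin}, its stretches lie in $[1+\mu,\alpha-\mu]$. Map the atom at each $x\in X_0$ onto the atom at $g(x)$, in left-to-right order. Pairs inside an atom have stretch $1$ or~$\alpha$. The stretch of any other pair differs from the corresponding stretch of $g$ by $O(\rho)$, and so it lies in $[1,\alpha]$. Hence $\dist(X,Y)\le\alpha$.

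Conversely, let $f\colon X\to Y$ have distortion at most~$\alpha$. Lemma~\ref{lem-atoms} applies with $K=\alpha$, so $f$ induces a color-preserving bijection $g\colon X_0\to Y_0$. By part 3) of that lemma, the atoms of type $1$ force $\Lip(f)\ge\alpha$, and the atoms of type $2$ force $\Lip(f^{-1})\ge1$. Both inequalities must be equalities, so all the stretches of $f$ lie in $[1,\alpha]$. The stretches of $g$ then lie in $[1-2\rho,\alpha+(\alpha+1)\rho]$, and by~\eqref{eq-margin} they lie in $[1,\alpha]$. By Proposition~\ref{pro-colored}, the formula $\Phi$ is satisfiable.\qed

\section{A limit on the size of the gap}\label{sec-limit}

To prove Theorem~\ref{thm-limit}, we apply the protocol that Goldreich and Goldwasser~\cite{GG} designed for lattice problems to the logarithms of the distances.

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Measure the distances in each of the sets $X$ and $Y$ in units of its minimum distance. As in Lemma~\ref{lem-atoms}, a bijection of distortion at most $16$ then has all its stretches in $[1/16,16]$. Let $P=\binom n2$ and $R=4P$. The \emph{profile} of an ordering $x_1,\dots,x_n$ of one of the sets is the vector in $\Z^P$ with entries $\lfloor\log_2|x_i-x_j|\rfloor$, for $i<j$. It is computable in polynomial time.

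A verifier secretly chooses one of the two sets and an ordering of it, uniformly at random. To each entry of the profile, it adds an independent uniformly random element of $\{-R,\dots,R\}$. It sends the resulting vector to a prover, and accepts if the prover names the chosen set.

Suppose that $\dist(X,Y)\le16$. An optimal bijection matches the orderings of $X$ with the orderings of $Y$ so that matched profiles differ by at most $4$ in each entry. The two distributions of the message therefore have total variation distance at most $4P/(2R+1)<1/2$. No prover succeeds with probability more than $3/4$.

On the other hand, suppose that some message can arise from both sets. Then some profile of $X$ and some profile of $Y$ differ by at most $2R$ in each entry. The two orderings define a bijection with all stretches between $2^{-2R-1}$ and $2^{2R+1}$, so $\dist(X,Y)\le2^{4R+2}\le2^{8n^2}$. Hence, if $\dist(X,Y)>2^{8n^2}$, the prover can always succeed.

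If $(16,2^{8n^2})$-Gap Distortion is NP-hard, this protocol gives a constant-round interactive proof for every language in coNP. Then $\mathrm{coNP}\subseteq\mathrm{AM}$ by a theorem of Goldwasser and Sipser~\cite{GS}, and the polynomial hierarchy collapses by a theorem of Boppana, H{\aa}stad and Zachos~\cite{BHZ}.
\end{proof}

\section{Final remarks and open problems}

We made no attempt to optimize the constant $16$. However, the reduction of Section~\ref{sec-gap} cannot bring it arbitrarily close to $1$, because a route passes stationary sites at a distance comparable to the length of its steps. The reduction of Section~\ref{sec-exact} works for every $\alpha>1$, but it does not give a constant gap. We do not know whether the two results have a common strengthening.

\begin{problem}
Is $(\alpha,\beta)$-Gap Distortion NP-hard for all constants $1<\alpha<\beta$?
\end{problem}

For subsets of the grid $[\Delta]^2$, the bound~\eqref{eq-grid} shows that it is NP-hard to distinguish distortion at most $16$ from distortion more than $\Delta^{1/4-\varepsilon}$, for every $\varepsilon\in(0,1/4)$. An arbitrary bijection achieves $2\Delta^2$.

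\begin{problem}
For which $\gamma$ is there a polynomial algorithm that, given sets $X,Y\subseteq[\Delta]^2$ of bounded distortion, finds a bijection of distortion $O(\Delta^\gamma)$?
\end{problem}

\end{document}
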